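\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZI}{\mathcal Z_{\mathrm I}}
\newcommand{\ZII}{\mathcal Z_{\mathrm{II}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Positive Sectional Curvature on \(S^3\times S^3\)}
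\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo, Fang and Lu that
\(S^3\times S^3\) carries a metric of positive sectional curvature.
The inverse metric is a low-degree polynomial in the two points and their
angular momenta. Its curvature is estimated on a product of four
three-spheres, where the loss from moving a flat plane either vanishes or
is bounded by completing one square. Every calculation is done by hand
in the text.
\end{abstract}

\section{Introduction}

Few closed manifolds are known to carry positive sectional curvature.
Until recently, nearly all simply connected examples were homogeneous
spaces or biquotients~\cite{Wallach,Eschenburg}, treated by O'Neill's
formula~\cite{ONeill} and Cheeger deformation~\cite{Cheeger}. On products
of spheres these methods give nonnegative curvature and leave flat planes
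behind.

Two conjectures of Hopf predicted that such planes cannot always be
removed. The first, that \(S^2\times S^2\) has no positively curved metric,
was refuted by Brendle and Hung~\cite{BH}. The second predicts a positive
Euler characteristic for every closed positively curved manifold of even
dimension. In dimension six it holds in the presence of an isometric circle
action~\cite{PS}. Guo, Fang and Lu~\cite{GFL} refuted it in general with a
metric on \(S^3\times S^3\).

Their construction perturbs a nonnegatively curved metric having two
families of totally geodesic flat tori. Such a torus cannot become
positively curved at first order~\cite{Strake}. At second order the gain
competes with a loss, because the plane of least curvature moves with the
metric. In~\cite{GFL} this loss is evaluated by exact machine computation.
One torus survives, and it is removed by a cubic term and a Poisson
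equation. Li and Petersen~\cite{LP} treat that torus by a shear and extend
the result to \(S^7\times S^7\). Deng, Hu and Li~\cite{DHL}, using an idea
of Fang and Wu~\cite{FW} for \(S^2\times S^2\), stay at second order by
first deforming the background along a circle. They find the loss by
computer-checked elimination in eight normal variables, and correct the
resulting rational functions by truncated Chebyshev series. Metrics on
\(S^n\times S^n\) for \(n=2,3,6,7\), again starting from a diagonal Cheeger
deformation, appear in~\cite{Circle}. We have seen only excerpts of that
preprint and make no comparison with its proof.

We prove the theorem of~\cite{GFL} without inverting a curvature Hessian.

\begin{theorem}\label{thm:main}
There is a smooth Riemannian metric on \(S^3\times S^3\) all of whose
sectional curvatures are positive.
\end{theorem}

The overall plan is not new. The second-order test comes from~\cite{BH}.
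The use of two fixed vectors on one family of tori, and of a large
invariant tensor on the other, comes from~\cite{GFL}. Our background is
that of~\cite{DHL}, the closest earlier work, and we use the circle as they
do. Up to normalization, their tensor built from the two fixed vectors is
the part of ours belonging to one ideal of \(\mathfrak{so}(4)\).

The simplification comes from three choices. First, we lift the
\emph{perturbed} metric to \(S^3\times S^3\times\operatorname{Spin}(4)\),
discard O'Neill's nonnegative term, and estimate only the curvature
upstairs. Second, the perturbation of the inverse metric only pairs one
sphere with the other, as in~\cite{Triple}. Distance functions on the
factors then keep gradients of constant length, and one elementary identity
gives all the curvature terms we need. Third, the first-order tensor is
linear in the full commutator of the two angular momenta. With these
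choices the loss on the first family is exactly zero, and on the second
family it is at most one quarter of the gain. Apart from textbook facts,
the proof quotes only O'Neill's inequality.

\vspace{3pt}
\noindent\textbf{The role of AI in this proof.}
The argument and the text were produced by an AI language model. No machine
computation enters the proof.

\vspace{3pt}
\noindent\textbf{Paper organization.}
Section~\ref{sec:prelim} states two general lemmas, and
Section~\ref{sec:construction} writes down the metric.
Section~\ref{sec:background} lifts it and expands its curvature.
Section~\ref{sec:quadratic} evaluates the second-order coefficient, and
Section~\ref{sec:completion} chooses the parameters.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Bivectors and curvature conventions}

Let \(e_1,\dots,e_4\) be the standard basis of \(\R^4\). Identify
\(\Lambda^2\R^4\) with \(\fg=\mathfrak{so}(4)\) by
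\((x\wedge y)z=\ip xz y-\ip yz x\). For \(\zeta,a,b\in\fg\),
\begin{equation}\label{eq:algebra}
\begin{gathered}
 \ip{\zeta}{x\wedge y}=\ip{\zeta x}{y},\qquad
 [\zeta,x\wedge y]=\zeta x\wedge y+x\wedge\zeta y,\\
 \ip{\zeta}{[a,b]}=\ip{[\zeta,a]}{b}=\ip{[b,\zeta]}{a}.
\end{gathered}
\end{equation}
The Hodge star satisfies \(\ip{*(x\wedge y)}{z\wedge w}=\det(x,y,z,w)\).
Its eigenspaces \(\fg_\pm\) are orthogonal three-dimensional ideals, on
each of which the bracket is a nonzero multiple of the cross product.
Accordingly \(G=\operatorname{Spin}(4)=G_+\times G_-\), and \(G\) acts on
\(\R^4\) through \(SO(4)\). The unit simple bivectors \(a=a_++a_-\) form
the product of two-spheres \(|a_+|^2=|a_-|^2=1/2\).

Put \(M=S^3\times S^3\), and let \(\cN=\Gr_2(T^*M)\) be the compact
manifold of cotangent two-planes. Using the round metrics, write a covector
at \((p,q)\) as \((\xi,\eta)\in p^\perp\times q^\perp\). Its
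\emph{moments} are
\[
 a=p\wedge\xi,\qquad b=q\wedge\eta,\qquad \mu=a+b.
\]

We describe a metric by its \emph{cometric}, the dual quadratic form on
covectors. We write
\(R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}\) and
\(K(X,Y)=\ip{R(X,Y)Y}{X}\). Suppose that a submersion
\(\pi:\widetilde M\to M\) and cometrics \(\widetilde Q,Q\) satisfy
\(\widetilde Q(\pi^*\alpha)=Q(\alpha)\) for all \(\alpha\). Then \(\pi\) is
a Riemannian submersion, and the vector dual to \(\pi^*\alpha\) is the
horizontal lift of the vector dual to \(\alpha\). O'Neill's
inequality~\cite{ONeill} states that \(K\) on a pair of vectors of \(M\) is
at least \(K\) on their horizontal lifts.

\subsection{Normal minimization}

The two lemmas below are proved in Section~\ref{sec:lemma-proofs}. The
first is the second-order case of \cite[Lemma~2.1]{BH}.

\begin{lemma}[Second-order test]\label{lem:test}
Let \(F=F_0+\tau F_1+\tau^2F_2+O(\tau^3)\) be a smooth family of functions
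on a compact manifold \(\cN\). Assume that \(F_0\geq0\), that
\(\cZ=F_0^{-1}(0)\) is a submanifold along which
\(\ker\Hess F_0=T\cZ\), and that \(F_1|_\cZ=0\). For \(z\in\cZ\) put
\begin{equation}\label{eq:V}
 V(z)=F_2(z)+\min_{v\in T_z\cN}
 \bigl(\dd F_1(v)+\tfrac12\Hess F_0(v,v)\bigr).
\end{equation}
Then \(V-F_2\) is a quadratic form in \(\dd F_1\). The function \(V\) is
jointly continuous in \(z\) and in any further parameters on which \(F\)
depends smoothly, provided the hypotheses persist with the same \(\cZ\).
If \(V>0\) on \(\cZ\), then \(F>0\) on \(\cN\) for all small \(\tau\neq0\).
\end{lemma}

\subsection{Curvature of two gradient fields}

The last identity in the next lemma is a special case of the cometric
curvature formula of Micheli, Michor and Mumford~\cite{MMM}.

\begin{lemma}\label{lem:gradient}
Let \(X,Y\) be gradient fields of constant length on a Riemannian manifold.
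Put \(\chi=\ip XY\), \(W=[X,Y]\), \(A=\frac12(\nabla\chi-W)\) and
\(B=\frac12(\nabla\chi+W)\). Then
\begin{gather}
 R(X,Y)X=\nabla_XA-\nabla_WX,\qquad
 R(Y,X)Y=\nabla_YB+\nabla_WY,\label{eq:R}\\
 K(X,Y)=-XY\chi+\ip{A}{2B-A}.\label{eq:K}
\end{gather}
\end{lemma}

\section{Construction of the metric}\label{sec:construction}

\subsection{The background and its zero set}

Fix \(\omega=(1+*)\bigl(e_1\wedge(e_2+e_3)\bigr)\in\fg_+\). For small
\(\eps\geq0\), define a quadratic form on \(\fg\) and the background
cometric by
\[
 C_\eps(\nu)=2|\nu|^2+\eps\ip{\omega}{\nu}^2,\qquad
 Q_0(\xi,\eta)=|\xi|^2+|\eta|^2+C_\eps(a+b).
\]
Call a plane in \(\cN\) \emph{mixed} if it has a basis
\((\xi,0),(0,\eta)\), where we take \(|\xi|=|\eta|=1\). For such a plane,
\(a\) and \(b\) denote the moments of these two covectors, and
\(L=\Span\{p,\xi\}\). The relevant mixed planes are
\[
 \ZI=\{b=\pm a\},\qquad \ZII=\{b=\pm{*a}\},\qquad \cZ=\ZI\sqcup\ZII.
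\]
Thus \(\Span\{q,\eta\}\) equals \(L\) on \(\ZI\) and \(L^\perp\) on
\(\ZII\). We always choose the sign of \(\eta\) so that \(b=a\) or
\(b=*a\).

\subsection{The first-order tensor}

For a constant \(\lambda>0\), set
\begin{equation}\label{eq:h}
 h(\xi,\eta)=\ip{\Theta}{[a,b]},\qquad
 \Theta=e_1\wedge p+e_2\wedge q+\lambda\,{*(q\wedge p)}.
\end{equation}
The last summand will act only on \(\ZII\). Since
\(aq=\ip pq\xi-\ip\xi qp\), the rules \eqref{eq:algebra} give
\begin{equation}\label{eq:h0}
 h_0(\xi,\eta):=\ip{*(q\wedge p)}{[a,b]}
 =\det(q,p,aq,\eta)=\ip pq\,\ip{*a}{b}.
\end{equation}
On \(\ZI\), the first two summands will produce a multiple of
\[
 \rho(L)=|\operatorname{pr}_{L^\perp}e_1|^2
        +|\operatorname{pr}_{L^\perp}e_2|^2,
\]
which vanishes only at \(L_0=\Span\{e_1,e_2\}\).

\subsection{The second-order tensors and the complete metric}

Set
\[
 k_1(\xi,\eta)=-2\ip pq\ip{ae_1}{be_2},\qquad
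 k_2(\xi,\eta)=\ip{ae_1}{be_1}+\ip{ae_2}{be_2}.
\]
The form \(k_1\) cancels a cross term between \(e_1\) and \(e_2\). The form
\(k_2\) supplies curvature at \(L_0\) when \(\eps>0\). Like \(h\), both are
bilinear in \(\xi\) and \(\eta\).

\begin{theorem}[Perturbation family]\label{thm:family}
There are positive constants \(\lambda,\delta,\eps,\tau_0\) such that
\begin{equation}\label{eq:Q}
 Q_\tau=Q_0+2\tau h+2\tau^2k,\qquad k=k_1+\delta\eps^{-2}k_2,
\end{equation}
is the cometric of a metric of positive sectional curvature on \(M\)
whenever \(0<|\tau|<\tau_0\).
\end{theorem}

\section{Geometry of the background and curvature expansions}
\label{sec:background}

In this section \(k\) may be any linear combination of \(k_1\) and \(k_2\),
and \(\eps=0\) is allowed.

\subsection{The lift and its zero set}

Let \(\widetilde M=S^3\times S^3\times G\) and
\(\pi(p,q,g)=(g^{-1}p,g^{-1}q)\). Identify covectors on \(G\) with elements
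\(\nu\in\fg\) by left translation. Let \(h_g,k_g\) be the forms \(h,k\)
with \(e_1,e_2\) replaced by \(ge_1,ge_2\), and put
\[
 \widetilde Q_\tau(\xi,\eta,\nu)=|\xi|^2+|\eta|^2+C_\eps(\nu)
   +2\tau h_g(\xi,\eta)+2\tau^2k_g(\xi,\eta)
 \qquad\text{at }(p,q,g).
\]
This is positive definite for small \(\tau\). It is invariant under the
diagonal left action of \(G\), whose orbits are the fibers of \(\pi\). At
\((p,q,1)\) we have \(\pi^*(\xi,\eta)=(\xi,\eta,-\mu)\). Hence
\(\widetilde Q_\tau(\pi^*\alpha)=Q_\tau(\alpha)\), there and by invariance
everywhere.

Given a plane in \(\cN\) over \((p,q)\), take a round-orthonormal basis
\(\alpha_i=(\xi_i,\eta_i)\), \(i=1,2\), with total moments \(\mu_i\). Let
\(X,Y\) be the vectors \(\widetilde Q_\tau\)-dual to
\(\pi^*\alpha_1,\pi^*\alpha_2\) at \((p,q,1)\). The curvature numerator of
\(\widetilde M\),
\[
 F=K(X,Y)=F_0+\tau F_1+\tau^2F_2+O(\tau^3),
\]
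does not depend on the basis and is a smooth family of functions on
\(\cN\). By O'Neill's inequality, \emph{it suffices to prove \(F>0\).}

The mixed planes form a ten-dimensional submanifold \(\cM\) of the
fourteen-dimensional \(\cN\). At a mixed plane, \(T\cM\) is complemented by
the \emph{cross tilts}. These fix the base point and vary
\(\alpha_1=(\xi,0)\), \(\alpha_2=(0,\eta)\) by
\begin{equation}\label{eq:tilt}
 \dot\alpha_1=(0,w),\qquad \dot\alpha_2=(v,0),\qquad
 v\perp p,\xi,\quad w\perp q,\eta.
\end{equation}
The next statement is also in~\cite{DHL}; compare~\cite{GFL,LP}.

\begin{proposition}\label{prop:zero}
For all small \(\eps\geq0\), the function \(F_0\) is nonnegative, its zero
set is the compact submanifold \(\cZ\), and \(\ker\Hess F_0=T\cZ\) along
\(\cZ\). For \(\eps=0\),
\begin{equation}\label{eq:F0}
 F_0=|\xi_1\wedge\xi_2|^2+|\eta_1\wedge\eta_2|^2+2\,|[\mu_1,\mu_2]|^2.
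\end{equation}
\end{proposition}

\begin{proof}
Since \(\omega\in\fg_+\), the metric at \(\tau=0\) is a Riemannian product
\(S^3\times S^3\times G_+\times G_-\). For \(\eps=0\), the group has the
bi-invariant metric \(\frac12\ip\cdot\cdot\), and the group components of
\(X,Y\) are \(-2\mu_1,-2\mu_2\). They contribute
\(\frac14\cdot\frac12|[2\mu_1,2\mu_2]|^2\), which proves \eqref{eq:F0}. For
small \(\eps\), both \(G_\pm\) remain positively curved. The group
contribution is then bounded above and below by positive multiples of
\(\sum_\pm|(\mu_1)_\pm\wedge(\mu_2)_\pm|^2\), hence of
\(|[\mu_1,\mu_2]|^2\). So it is enough to treat \(\eps=0\).

The pair \((\xi_1\wedge\xi_2,\eta_1\wedge\eta_2)\) vanishes exactly on
\(\cM\). Its derivative along \eqref{eq:tilt} is
\((\xi\wedge v,w\wedge\eta)\), which is injective in \((v,w)\). Thus the
zeros of \(F_0\) lie in \(\cM\), and at each zero the kernel of the Hessian
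lies in \(T\cM\). On \(\cM\), the function \(F_0\) is a positive multiple
of \(|a_+\times b_+|^2+|a_-\times b_-|^2\). The map
\((a_+,a_-,b_+,b_-)\), defined on \(\cM\) up to the signs of \(\xi\) and
\(\eta\), is a submersion onto a product of four two-spheres, because it is
equivariant for the transitive action of \(G\times G\). On that product the
function vanishes exactly where \(b_+=\pm a_+\) and \(b_-=\pm a_-\), with
independent signs, and its Hessian is positive transverse to this set. The
preimage of this set is \(\cZ\).
\end{proof}

\subsection{Proofs of the two lemmas}\label{sec:lemma-proofs}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Both \(\dd F_1\) and \(\Hess F_0\) annihilate \(T\cZ\), so we may minimize
in \eqref{eq:V} over a normal bundle, where the Hessian is positive
definite. This gives the first two assertions. In tubular coordinates
\((z,v)\),
\[
 F=\tfrac12\Hess F_0(v,v)+\tau\,\dd F_1(v)+\tau^2F_2(z)
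   +O\bigl((|v|+|\tau|)^3\bigr).
\]
If \(V>0\), the quadratic part is positive definite in \((v,\tau)\),
uniformly in \(z\). Hence \(F>0\) on a fixed tube for small \(\tau\ne0\).
Outside the tube, \(F_0\) is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
The endomorphisms \(\nabla X\) and \(\nabla Y\) are symmetric. Therefore
\(\nabla_XX=\nabla_YY=0\) and \(\nabla\chi=\nabla_YX+\nabla_XY\). It
follows that \(A=\nabla_YX\) and \(B=\nabla_XY\), and \eqref{eq:R} is the
definition of \(R\). Also \(\ip AY=Y\chi\) and
\(\ip{\nabla_WX}{Y}=\ip AW\). Thus
\(K(X,Y)=-\ip{R(X,Y)X}{Y}=-XY\chi+\ip AB+\ip AW\), and \(W=B-A\).
\end{proof}

\subsection{Expansion at a zero plane}\label{sec:expansion}

Fix \(z\in\cZ\) over \((p_0,q_0)\), with basis \((\xi,0),(0,\eta)\) and
moments \(a,b\). Put \(o=(p_0,q_0,1)\). From now on, \(\nabla\) and inner
products on \(\widetilde M\) refer to the product metric at \(\tau=0\).

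Near \(p_0\) and \(q_0\), let \(s(p)=\arcsin\ip\xi p\) and
\(t(q)=\arcsin\ip\eta q\). Their gradients, denoted \(\dot p\) and
\(\dot q\), are unit geodesic fields, and
\begin{equation}\label{eq:hess}
 \nabla_v\dot p=-(\tan s)\,v\quad(v\perp\dot p),\qquad
 \nabla_w\dot q=-(\tan t)\,w\quad(w\perp\dot q).
\end{equation}
Near the identity of \(G_\pm\), let \(r_\pm\) be a multiple of a smooth
distance function, with differential \(-a_\pm\) at the identity. The
functions
\[
 S_1=s+r_++r_-,\qquad
 S_2=\begin{cases}t+r_++r_-,&z\in\ZI,\\ t+r_+-r_-,&z\in\ZII,\end{cases}
\]
have differentials \(\pi^*\alpha_1,\pi^*\alpha_2\) at \(o\). Write their
\(\widetilde Q_\tau\)-gradients as
\[
 X=X_0+\tau U+O(\tau^2),\qquad Y=Y_0+\tau U'+O(\tau^2).
\]
Here \(U\) is tangent to the second sphere and represents
\(h_g(\dot p,\cdot)\), while \(U'\) is tangent to the first sphere and
represents \(h_g(\cdot,\dot q)\).

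Each \(S_i\) involves only one of the two spheres. Consequently \emph{\(X\)
and \(Y\) have constant length for every \(\tau\)}, and their inner product
in the perturbed metric is
\[
 \chi=\text{const}+\tau\phi+\tau^2\kappa,\qquad
 \phi=h_g(\dot p,\dot q),\quad \kappa=k_g(\dot p,\dot q).
\]
The fields \(X_0,Y_0\) commute. On their integral surface \(T\) through
\(o\), the functions \(s,t\) are coordinates, with \(X_0=\partial_s\) and
\(Y_0=\partial_t\). Along \(T\) the points \(p,q\) move on great circles,
so \(p\wedge\dot p=a\) and \(q\wedge\dot q=b\) are constant. Put
\begin{equation}\label{eq:W}
\begin{gathered}
 W_1=\nabla_{X_0}U'-\nabla_{U'}X_0+\nabla_UY_0-\nabla_{Y_0}U,\\
 A_1=\tfrac12(\nabla\phi-W_1),\qquad B_1=\tfrac12(\nabla\phi+W_1).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:expansion}
We have \(F_1(z)=0\). With the right-hand sides evaluated at \(o\),
\begin{equation}\label{eq:F2}
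 F_2(z)=-\partial_s\partial_t\kappa-\ip{U}{\nabla_{Y_0}\nabla\phi}
  -\partial_s\ip{U'}{\nabla\phi}+\ip{A_1}{2B_1-A_1},
\end{equation}
and, for every variation \((\dot\alpha_1,\dot\alpha_2)\) of the plane with
fixed base point,
\begin{equation}\label{eq:dF1}
 \dd F_1(\dot\alpha_1,\dot\alpha_2)
 =-2(\pi^*\dot\alpha_1)(\nabla_{Y_0}B_1)
  -2(\pi^*\dot\alpha_2)(\nabla_{X_0}A_1).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:gradient} in the perturbed metric. Its fields
\(W,A,B\) equal \(\tau W_1,\tau A_1,\tau B_1\) up to \(O(\tau^2)\). By
\eqref{eq:K},
\[
 F_1(z)=-X_0Y_0\phi,\qquad
 F_2(z)=-X_0Y_0\kappa-UY_0\phi-X_0U'\phi+\ip{A_1}{2B_1-A_1}.
\]
Since \([a,b]=0\), the function \(\phi\) vanishes on \(T\), so
\(F_1(z)=0\). By \eqref{eq:hess}, the derivatives of \(X_0\) and \(Y_0\) in
directions tangent to the two spheres vanish at \(o\). Hence
\(UY_0\phi=\ip U{\nabla_{Y_0}\nabla\phi}\) there, which gives
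\eqref{eq:F2}.

The field \(W_1\) is also tangent to the two spheres. So \eqref{eq:R} gives
\(R(X,Y)X=\tau\nabla_{X_0}A_1+O(\tau^2)\) and
\(R(Y,X)Y=\tau\nabla_{Y_0}B_1+O(\tau^2)\) at \(o\). Finally, the derivative
of \(F\) along the variation is
\(-2(\pi^*\dot\alpha_1)(R(Y,X)Y)-2(\pi^*\dot\alpha_2)(R(X,Y)X)\).
\end{proof}

Thus \(F\) satisfies the hypotheses of Lemma~\ref{lem:test}. Let
\(V_\eps\) denote its coefficient \eqref{eq:V} for the choice \(k=k_1\).

\section{The second-order curvature coefficient}\label{sec:quadratic}

We keep the notation of Section~\ref{sec:expansion}. A vector of
\(\widetilde M\) with no group component is written as a pair.

\subsection{The first family}

\begin{proposition}\label{prop:I}
For every \(\lambda\), we have \(V_0=\rho(L)/4\) on \(\ZI\).
\end{proposition}

\begin{proof}
Here \(\eps=0\) and \(b=a\). On \(T\) we have \(g=\exp(-2(s+t)a)\), which
fixes \(L^\perp\) pointwise. So the vectors
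\(n_i=\operatorname{pr}_{L^\perp}(ge_i)\), \(i=1,2\), are constant on
\(T\). They are parallel along both great circles, and
\(|n_1|^2+|n_2|^2=\rho\). Write
\[
 q=\cos\theta\,p+\sin\theta\,\dot p,\qquad
 \dot q=-\sin\theta\,p+\cos\theta\,\dot p,\qquad \theta=\theta_0+t-s.
\]
The bivector \(a\) commutes with \(\Lambda^2L\oplus\Lambda^2L^\perp\),
which contains \(*(q\wedge p)\). Hence the bivector \(\Theta_g\) in \(h_g\)
satisfies, on \(T\),
\[
 D:=[a,\Theta_g]=n_1\wedge\dot p+n_2\wedge\dot q.
\]
By \eqref{eq:algebra},
\[
 U=(0,-Dq)=(0,\sin\theta\,n_1),\qquad U'=(Dp,0)=(\sin\theta\,n_2,0).
\]

Because \([a,b]=0\), the derivative of \(\Theta_g\) does not enter
\(\dd\phi\) along \(T\), and
\(\dd\phi=\ip{D}{\dd(p\wedge\dot p)-\dd(q\wedge\dot q)}\). By
\eqref{eq:hess}, moving \(p\) in a direction \(v\in L^\perp\) changes
\(p\wedge\dot p\) at the rate \(v\wedge(\dot p+(\tan s)p)\). The same holds
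for \(q\), with \(t\) in place of \(s\). Put
\[
 c_1=\cos\theta-\tan s\sin\theta=\frac{\cos(\theta_0+t)}{\cos s},\qquad
 c_2=\cos\theta+\tan t\sin\theta=\frac{\cos(\theta_0-s)}{\cos t}.
\]
Using \eqref{eq:hess} once more in \eqref{eq:W}, we obtain along \(T\)
\begin{align*}
 \nabla\phi&=(n_1+c_1n_2,\ -c_2n_1-n_2),&
 W_1&=(-c_1n_2,\ -c_2n_1),\\
 A_1&=(\tfrac12n_1+c_1n_2,\ -\tfrac12n_2),&
 B_1&=(\tfrac12n_1,\ -c_2n_1-\tfrac12n_2).
\end{align*}
At \(o\) we have \(\partial_sc_1=\partial_tc_2=0\) and
\(c_1=c_2=c:=\cos\theta_0\).

In particular \(\nabla_{X_0}A_1=\nabla_{Y_0}B_1=0\) at \(o\). By
\eqref{eq:dF1}, \(\dd F_1\) vanishes on the fiber of \(\cN\to M\). It also
vanishes on \(T\ZI\). Where \(p\ne\pm q\), the family \(\ZI\) is the smooth
section of \(\cN\to M\) determined by \(L=\Span\{p,q\}\), so these two
subspaces span \(T\cN\). By continuity, \(\dd F_1=0\) at every point of
\(\ZI\). Therefore \(V_0=F_2\) on \(\ZI\).

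Since \(ge_1\perp ge_2\), we have \(\ip{age_1}{age_2}=-\ip{n_1}{n_2}\).
Thus \(\kappa=2\cos\theta\,\ip{n_1}{n_2}\) on \(T\). The four terms of
\eqref{eq:F2} are
\begin{align*}
 -\partial_s\partial_t\kappa&=-2c\ip{n_1}{n_2},\\
 -\ip U{\nabla_{Y_0}\nabla\phi}&=0,\\
 -\partial_s\ip{U'}{\nabla\phi}&=c\ip{n_1}{n_2}+c^2|n_2|^2,\\
 \ip{A_1}{2B_1-A_1}&=\tfrac14\rho+c\ip{n_1}{n_2}-c^2|n_2|^2.
\end{align*}
Their sum is \(\rho/4\).
\end{proof}

\subsection{The second family}

\begin{proposition}\label{prop:II}
For all sufficiently large \(\lambda\), we have \(V_0>0\) on \(\ZII\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test} and \eqref{eq:F2}, \(V_0\) is a quadratic
polynomial in \(\lambda\) with continuous coefficients on the compact set
\(\ZII\). Its leading coefficient is the value of \eqref{eq:V} for
\(h=h_0\), \(k=0\), \(\eps=0\). We make this choice and show that
\(V\geq3/8\).

On \(T\) we have \(\ip pq=0\) and \(\ip{*a}b=1\). So \eqref{eq:h0} gives
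\(U=U'=W_1=0\) and \(A_1=B_1=\frac12\nabla\phi=\frac12(q,p)\) along \(T\).
Hence
\begin{equation}\label{eq:II}
 F_2(z)=\tfrac12,\qquad
 \nabla_{X_0}A_1=\tfrac12(0,\xi),\qquad
 \nabla_{Y_0}B_1=\tfrac12(\eta,0)\quad\text{at }o.
\end{equation}
Extend the basis \(\alpha_1,\alpha_2\) smoothly to planes near \(z\), and
put \(\ell=\ip{[\mu_1,\mu_2]}{p\wedge q}\). We claim that
\(\dd F_1=-\dd\ell\) at \(z\).

Along a cross tilt \eqref{eq:tilt}, \(\dd F_1\) vanishes by \eqref{eq:dF1}
and \eqref{eq:II}. The derivative of \([\mu_1,\mu_2]\) is
\(w\wedge\eta+\xi\wedge v\), which is orthogonal to \(p\wedge q\). So
\(\dd\ell\) vanishes too.

It remains to differentiate along \(\cM\). Since \(h_0\) does not depend on
\(g\), the perturbed \(\widetilde M\) is the Riemannian product of \(G\)
and \((M,|\xi|^2+|\eta|^2+2\tau h_0)\). Only the latter factor contributes
to \(F_1\). For an arbitrary mixed plane, apply \eqref{eq:K} on that factor
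to the gradients of its functions \(s\) and \(t\). The moments are constant
along great circles, so
\[
 F_1=-\partial_s\partial_t\bigl(\ip pq\ip{*a}b\bigr)
    =-\ip\xi\eta\ip{*a}b\qquad\text{on }\cM.
\]
Also \(\ell=\ip{ap}{bq}-\ip{bp}{aq}=\ip\xi\eta-\ip{bp}{aq}\) on \(\cM\). At
\(z\), the quantities \(\ip\xi\eta\), \(bp\), \(aq\) vanish and
\(\ip{*a}b=1\). This proves the claim.

By \eqref{eq:F0}, \(F_0\geq2\ell^2\), so
\(\frac12\Hess F_0\geq2(\dd\ell)^2\) at \(z\). Therefore
\[
 V(z)\geq\min_{x\in\R}\bigl(\tfrac12-x+2x^2\bigr)=\tfrac38.\qedhere
\]
\end{proof}

\begin{remark}
The background Gram determinant on \(\ZII\) is \(9\). Our gain \(1/2\) thus
matches the fixed-plane coefficient \(1/18\) computed in
\cite[Section~4]{DHL}, and our bound \(3/8\) lies just below their exact
value \(9\cdot3/64\).
\end{remark}

\subsection{The remaining torus}

For a two-plane \(L\subset\R^4\) with unit bivector \(a\), define
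\[
 \psi(L)=\ip\omega a^2\,
 \frac{\dd^2}{\dd u^2}\Big|_{u=0}\rho\bigl(\exp(u\omega)L\bigr).
\]
This is a smooth function independent of \(\eps\). We have
\(\ip\omega{e_1\wedge e_2}=1\), \(\omega e_1=e_2+e_3\) and
\(\omega e_2=-e_1-e_4\). Hence
\(\rho(\exp(u\omega)L_0)=2u^2+O(u^3)\), and \(\psi(L_0)=4\).

\begin{proposition}\label{prop:circle}
For small \(\eps>0\) and \(k=k_1+\delta\eps^{-2}k_2\), the coefficient
\eqref{eq:V} equals \(V_\eps+\delta\psi(L)\) on \(\ZI\) and \(V_\eps\) on
\(\ZII\).
\end{proposition}

\begin{proof}
The form \(k\) does not enter \(F_0\) or \(F_1\), and it enters
\eqref{eq:F2} only through \(-\partial_s\partial_t\kappa\). So let
\(\kappa_2=(k_2)_g(\dot p,\dot q)\). On \(\ZII\), the images of \(a\) and
\(b\) are orthogonal, so \(\kappa_2=0\) on \(T\).

On \(\ZI\) we have \(\kappa_2=2-\rho(g^{-1}L)\) on \(T\). Here
\(g=\gamma(s+t)\), where \(\gamma\) is the geodesic of \(G\) that starts at
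the identity with covector \(-a\). With \(m=\eps\ip\omega a\),
\[
 \gamma(u)=\exp(-2ua)\exp(-um\omega).
\]
Indeed, the velocity \(\gamma^{-1}\gamma'\) of this curve is
\(C_\eps\)-dual to \(\nu=-\Ad_{\exp(um\omega)}a\). The momentum
\(\Ad_\gamma\nu=-a\) is constant, and this is the geodesic equation of a
left-invariant metric. Thus \(\gamma(u)^{-1}L=\exp(um\omega)L\), and
\(-\partial_s\partial_t\kappa_2=\eps^2\psi(L)\) at \(o\).
\end{proof}

\section{Completion of the construction}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We fix the parameters in the order \(\lambda,\delta,\eps,\tau_0\). Choose
\(\lambda\) by Proposition~\ref{prop:II}, so that \(V_0>0\) on \(\ZII\).

The function \(\psi\) is bounded and is positive near \(L_0\). The function
\(\rho\) is nonnegative and is bounded away from zero outside any
neighborhood of \(L_0\). So we can choose \(\delta>0\) with
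\(\rho/4+\delta\psi>0\) on \(\Gr_2(\R^4)\). By Proposition~\ref{prop:I},
\(V_0+\delta\psi>0\) on \(\ZI\).

By Proposition~\ref{prop:zero}, the zero set \(\cZ\) does not depend on
\(\eps\). Lemma~\ref{lem:test} therefore shows that \(V_\eps\to V_0\)
uniformly as \(\eps\to0\). Fix \(\eps>0\) so small that
\(V_\eps+\delta\psi>0\) on \(\ZI\) and \(V_\eps>0\) on \(\ZII\).

By Proposition~\ref{prop:circle}, the coefficient \eqref{eq:V} of the
family \eqref{eq:Q} is now positive on all of \(\cZ\).
Lemma~\ref{lem:test} gives \(\tau_0>0\) such that, for
\(0<|\tau|<\tau_0\), the cometrics are positive definite and \(F>0\) on
\(\cN\). Every tangent two-plane of \(M\) is \(Q_\tau\)-dual to a plane in
\(\cN\). By O'Neill's inequality, its sectional curvature is positive.
\end{proof}

This proves Theorem~\ref{thm:main}. As \(S^3\times S^3\) has Euler
characteristic zero, we recover the counterexample of~\cite{GFL} to Hopf's
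sign conjecture in positive curvature.

\end{document}
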